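# Interactive Fixed Effects Do Not Change Minimax Rates in Nonparametric Panel Regression: A Spectral Trimming Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of interactive fixed effects in nonparametric panel regression. The effects form an arbitrary $N\times T$ matrix of rank at most $R$. They may be strong or weak, and may depend on the regressors and errors in any way. For every bounded convex class of regression functions, the minimax risk has the same order as in ordinary regression with $NT$ observations, up to an additive term $R^2\log\min(N,T)/(NT)$. A version holds for every bounded class. The only restriction on the shape of the panel is $\min(N,T)>2R$. This restriction is necessary, and so is the additive term apart from its logarithm. The method treats the effects as outliers among the eigenvalues of a suitable matrix and trims them. It also covers unit-specific regression functions. For reproducing kernel Hilbert spaces, a version based on convex programming gives finite-sample confidence intervals, whose length has optimal order under a condition on the kernel.

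## 1. Introduction

Interactive fixed effects (IFE) describe common shocks to which different units respond differently. They are a standard way to control for confounding in panel data. The theory for linear models goes back to Pesaran (2006), Bai (2009) and Moon and Weidner (2015). It requires either strong factors or regressors whose cross-sectional averages reveal the factors.

The nonparametric literature inherits these requirements. Su and Jin (2012) and Su and Zhang (2013) use sieves. Zhao, Liu and Shang (2017), the starting point of this paper, use kernel ridge regression (KRR). They assume a linear factor model for the regressors and a rank condition, and their rates stop improving with $T$ once $T$ exceeds $N$. More recently, Rücker, Vogt and Linton (2026) treat high-dimensional parametric additive models, and Chen, Ma and Yu (2026) treat semiparametric models using estimated factor spaces.

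Results without strong factors mostly concern finite-dimensional slopes. Write $n=NT$ and $m=\min(N,T)$. Nuclear norm penalization gives the rate $m^{-1/2}$ (Moon and Weidner, 2018), and debiasing improves this to $m^{-1}$ (Armstrong, Weidner and Zeleneev, 2022). Zhu (2019) obtains $n^{-1/2}$ under independent Gaussian errors. Higgins (2021) handles short panels by projecting on the span of the covariates.

This leaves a basic question. The effects contain about $R(N+T)$ free parameters, so the standard bound for joint least squares adds $R/m$ to the squared error. That term can dominate the nonparametric rate, and it does not vanish in short panels. Is any such price necessary?

In this paper we show that it is not. Let $\mathcal R_{N,T}$ be the minimax risk with IFE, and let $\mathcal R_0$ be the minimax risk in ordinary regression with $n$ observations. For every bounded convex class with more than one element, and whenever $m>2R$,
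$$
\mathcal R_0+\frac{R^2}{n}\;\lesssim\;\mathcal R_{N,T}\;\lesssim\;\mathcal R_0+\frac{R^2\log(2m)}{n}.
$$
Theorem 4.1 gives the precise statement, including nonconvex classes. No condition is placed on factor strength, on the ratio $N/T$, or on how the factors shift the regressors beyond a uniform comparability of their laws.

The idea is never to estimate the effects. To compare two candidate functions, we rotate the data into the singular vectors of their difference. By Weyl's inequalities, the effects then act like $2R$ outliers among the eigenvalues, and a trimmed sum removes them. We combine these comparisons by the testing method of Le Cam (1973) and Birgé (2006). We relate the result to $\mathcal R_0$ through Fano's inequality, as in Yang and Barron (1999). Our confidence intervals use bias-aware weights in the spirit of Donoho (1994) and Armstrong, Weidner and Zeleneev (2022).

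The results have limits. The general estimator searches a net and is not computationally efficient. The efficient kernel version needs a condition on the kernel, and its intervals are conservative. Regressors are strictly exogenous throughout, and we report no numerical study.

Section 2 introduces the model and spectral trimming. Sections 3 and 4 treat heterogeneous and homogeneous regression functions. Proofs are in the Appendix.

## 2. Preliminary

### 2.1. Panel Data Models with Interactive Fixed Effects

We observe $(X_{it},Y_{it})$ for $i\le N$ and $t\le T$, where
$$
Y_{it}=g_i(X_{it})+\Gamma_{it}+\epsilon_{it}.\tag{2.1}
$$
In matrix form, $Y=G+\Gamma+E$. The usual specification is $\Gamma_{it}=\gamma_i'f_t$, with any intercept counted as a factor. We write $\langle A,Z\rangle=\operatorname{tr}(A'Z)$, and $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Frobenius and operator norms.

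**Assumption 1.**

(a) $\operatorname{rank}\Gamma\le R$ for a known integer $R\ge1$. Otherwise $\Gamma$ is an arbitrary random matrix.

(b) $\mathbb E(e^{\langle A,E\rangle}\mid X)\le e^{\sigma^2\|A\|_F^2/2}$ for every $N\times T$ matrix $A$.

Part (b) permits heteroskedasticity and correlation across both units and periods. For example, it holds for centered Gaussian errors whose joint covariance has eigenvalues at most $\sigma^2$.

Let $Q$ be a reference probability measure, and let $\|\cdot\|$ be the norm of $L^2(Q)$. The $g_i$ belong to a class $\mathcal G$ of functions with $|g|\le B$ and $\int g\,dQ=0$. The centering is a location normalization.

**Assumption 2.** The $X_{it}$ are independent. For some $M\ge1$, all $i,t$, and all $\delta\in\mathcal G-\mathcal G$,
$$
\operatorname{Var}\delta(X_{it})\ge M^{-1}\|\delta\|^2,\qquad \mathbb E\,\delta(X_{it})^2\le M\|\delta\|^2 .
$$

Assumption 2 is to be read conditionally on the latent factors and loadings. The laws of the $X_{it}$ are unknown and may all differ. The inequalities hold whenever their densities with respect to $Q$ lie in $[M^{-1},M]$. The linear factor design of Zhao, Liu and Shang (2017), with a bounded common component and logistic or Student errors, is an example. No rank condition is involved.

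Unless stated otherwise, $c,C,c_1,C_1,\ldots$ are positive constants depending only on $(M,B,\sigma)$.

### 2.2. Spectral Trimming

Let $Z$ be a $p\times p$ matrix with $p>2R$, and let $\lambda_1\ge\cdots\ge\lambda_p$ be the eigenvalues of $(Z+Z')/2$. Define the *trimmed trace*
$$
\operatorname{tr}_R(Z)=\lambda_{R+1}+\cdots+\lambda_{p-R}.
$$

**Lemma 2.1.** *If $\Gamma$ is $p\times p$ and has rank at most $R$, then*
$$
\min_P\operatorname{tr}(PZ)\le\operatorname{tr}_R(Z+\Gamma)\le\max_P\operatorname{tr}(PZ),
$$
*where $P$ ranges over the orthogonal projections of rank $p-2R$.*

Suppose $m>2R$. Let $D$ be an $N\times T$ matrix with singular value decomposition $D=U\operatorname{diag}(s_1,\ldots,s_m)V'$, where $s_1\ge\cdots\ge s_m$. Put
$$
d_R(D)^2=\sum_{j>2R}s_j^2 .
$$
This is the squared distance from $D$ to the matrices of rank at most $2R$. It measures the part of $D$ that cannot be explained by a change in $\Gamma$.

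For $l=0,\ldots,\lfloor\log_2(m-2R)\rfloor$, let $k_l=2^l$ and $a_l=s_{2R+k_l}$. Let $Z_{[l]}$ denote the leading square block of $U'ZV$ of order $2R+k_l$. Define
$$
\Psi_D(Z)=\sum_l a_l\operatorname{tr}_R(Z_{[l]}),\qquad \Delta^2=\sum_l k_la_l^2 .
$$
To compare candidates $G_0$ and $G_1$, set $D=G_1-G_0$. We say that $G_1$ *wins* if $\Psi_D(Y-G_0)>\Delta^2/2$, and that $G_0$ wins otherwise.

**Proposition 2.2.** *There are absolute constants $C_0,c_0>0$ with the following property. Let Assumption 1 hold, let $G_0,G_1$ be determined by $X$, and let $j\in\{0,1\}$. If*
$$
d_R(D)^2\ge C_0\{\|G-G_j\|_F^2+\sigma^2R^2\log(2m)\},
$$
*then, given $X$, the probability that $G_j$ loses is at most $2\exp\{-c_0d_R(D)^2/\sigma^2\}$.*

Now take a finite list $\mathcal S$ of candidates and a penalty $\operatorname{pen}:\mathcal S\to[0,\infty)$. Run one comparison for each pair. Say that $G_1$ *refutes* $G_0$ if $G_1$ wins their comparison and $d_R(G_1-G_0)^2\ge\operatorname{pen}(G_1)$. The *trimming estimator* $\widehat G$ minimizes
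$$
\gamma(G_0)=\max\big(\{\operatorname{pen}(G_0)\}\cup\{d_R(G_1-G_0)^2:\ G_1\text{ refutes }G_0\}\big)
$$
over $\mathcal S$. With $\operatorname{pen}\equiv0$, it uses only the data, $\mathcal S$ and $R$.

**Theorem 2.3.** *Let Assumption 1 hold and $m>2R$. Let $\mathcal S$, $\operatorname{pen}$, $\bar G\in\mathcal S$ and $\rho$ be determined by $X$, with*
$$
\rho^2\ge\operatorname{pen}(\bar G),\qquad \rho^2\ge C_0\{\|G-\bar G\|_F^2+\sigma^2R^2\log(2m)\}.
$$
*Then*
$$
\mathbb P\big(\max\{d_R(\widehat G-\bar G)^2,\operatorname{pen}(\widehat G)\}>\rho^2\mid X\big)\le2\sum_{G_1}e^{-c_0d_R(G_1-\bar G)^2/\sigma^2},
$$
*where the sum is over those $G_1\in\mathcal S$ for which $d_R(G_1-\bar G)^2$ exceeds $\rho^2$ and is at least $\operatorname{pen}(G_1)$.*

Theorem 2.3 assumes nothing about the design. In particular, let $\pi$ be a positive probability vector on $\mathcal S$ and take $\operatorname{pen}=2c_0^{-1}\sigma^2\log(1/\pi)$. Each term of the sum is then at most $\pi(G_1)e^{-c_0\rho^2/(2\sigma^2)}$. Hence, for $x>0$, with probability at least $1-2e^{-x}$,
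$$
\max\{d_R(\widehat G-\bar G)^2,\operatorname{pen}(\widehat G)\}\le C\Big\{\|G-\bar G\|_F^2+\log\frac1{\pi(\bar G)}+R^2\log(2m)+x\Big\}.\tag{2.2}
$$
For uniform $\pi$, the same bound holds with $\operatorname{pen}\equiv0$. The effects contribute $R^2\log(2m)$ to this bound, in place of their dimension $R(N+T)$.

## 3. Heterogeneous Model

In this section the functions $g_1,\ldots,g_N\in\mathcal G$ are unrelated.

### 3.1. Estimation Procedure

Let $\mathcal F\subset\mathcal G$ be a finite $\varepsilon$-net in $L^2(Q)$. Apply the trimming estimator, with no penalty, to the matrices $[g_i^*(X_{it})]$ with $(g_1^*,\ldots,g_N^*)\in\mathcal F^N$. Call the selected functions $\widehat g_1,\ldots,\widehat g_N$.

### 3.2. Rate of Convergence

Any $R$ rows of $G$ can be absorbed into $\Gamma$, so some units must be excluded from the loss. A fixed multiple of $R$ is enough.

**Theorem 3.1.** *Let Assumptions 1 and 2 hold. There is $C_1=C_1(M)\ge3$ such that, if $k=\lceil C_1R\rceil<m$, then*
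$$
\mathbb E\min_{|I|=k}\frac1N\sum_{i\notin I}\|\widehat g_i-g_i\|^2\le C\Big\{\varepsilon^2+\frac{\log|\mathcal F|}{T}+\frac{R^2\log(2m)}{NT}\Big\}.
$$

The first two terms are the usual entropy bound for one unit observed for $T$ periods without IFE. For a Hölder ball of order $\nu$ on a $d$-dimensional cube and fixed $R$, the right side has order $T^{-2\nu/(2\nu+d)}$. This remains true when $N$ is fixed and $T\to\infty$.

## 4. Homogeneous Model

We now assume that $g_i=g$ for all $i$. Let $\mathcal R_{N,T}$ be the minimax value of $\mathbb E\|\widehat g-g\|^2$ over all models satisfying Assumptions 1 and 2 with $g\in\mathcal G$. Let $\mathcal R_0(n,\sigma)$ be the minimax risk over $\mathcal G$ for $n$ independent observations with $X\sim Q$, errors $N(0,\sigma^2)$, and no fixed effects.

### 4.1. Estimation Procedure

For a large constant $\sigma_1\ge\sigma$, put $\varepsilon^2=16\mathcal R_0(n,\sigma_1)+1/n$. Let $\mathcal F$ be a maximal subset of $\mathcal G$ whose pairwise distances exceed $\varepsilon$. The proof of Theorem 4.1 shows that $\mathcal F$ is finite. Define $\widehat g$ by applying the trimming estimator, with no penalty, to $\{g^*(X):g^*\in\mathcal F\}$, where $g^*(X)=[g^*(X_{it})]$.

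### 4.2. Rate of Convergence

The following is our main result.

**Theorem 4.1.** *Let $\mathcal G$ be any class as in Section 2.1.*

*(a) If $m>2R$, then*
$$
\mathcal R_0(n,\sigma)\le\mathcal R_{N,T}\le C\Big\{\mathcal R_0(n,C\sigma)+\frac{R^2\log(2m)}{n}\Big\},
$$
*and $\widehat g$ attains the upper bound.*

*(b) If $m>2R$ and $\mathcal G$ is convex with positive diameter in $L^2(Q)$, then*
$$
c\Big\{\mathcal R_0(n,\sigma)+\frac{R^2}{n}\Big\}\le\mathcal R_{N,T}\le C\Big\{\mathcal R_0(n,\sigma)+\frac{R^2\log(2m)}{n}\Big\},
$$
*where $c$ may also depend on the diameter.*

*(c) If $m\le2R$, then $\mathcal R_{N,T}\ge\operatorname{diam}(\mathcal G)^2/4$.*

*In (a) and (b), $C$ depends only on $(M,B,\sigma)$ when $m\ge C_1R$. When $2R<m<C_1R$, it may also depend on $R$.*

Theorem 4.1 transfers known minimax rates to panels with IFE. It covers smoothness classes, shape constraints, sparse linear and additive models, and compositional classes. One panel dimension may stay fixed.

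The bound $R$ can also be generous. For convex classes, it leaves the rate unchanged as long as $R\le m/C_1$ and $R^2\log(2m)\lesssim n\mathcal R_0(n,\sigma)$. Table 1 compares the rates for kernels with eigenvalues of order $j^{-2\nu}$.

| | Zhao, Liu and Shang (2017) | This paper |
|---|---|---|
| Heterogeneous | $m^{-\nu/(2\nu+1)}$, for each unit | $T^{-\nu/(2\nu+1)}$, averaged over all but $O(R)$ units |
| Homogeneous | $(Nm)^{-\nu/(2\nu+1)}$ | $(NT)^{-\nu/(2\nu+1)}$ |
| Effects | Spanned by regressor averages | Any matrix of rank at most $R$ |

*Table 1. Rates in $L^2$ norm for fixed $R$.*

The penalty makes the choice of model complexity automatic.

**Corollary 4.2.** *Let Assumptions 1 and 2 hold and $m>2R$. Let $\pi$ be a positive probability vector on any finite set $\mathcal F\subset\mathcal G$. With $C$ as in Theorem 4.1, the trimming estimator with the penalty of (2.2) satisfies*
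$$
\mathbb E\|\widehat g-g\|^2\le C\min_{\bar g\in\mathcal F}\Big\{\|\bar g-g\|^2+\frac{\log(1/\pi(\bar g))}{n}\Big\}+\frac{CR^2\log(2m)}{n}.
$$

Taking $\mathcal F$ to be a union of nets gives adaptation to unknown smoothness.

### 4.3. Kernel Ridge Regression and Confidence Intervals

Let $\mathcal H$ be a separable reproducing kernel Hilbert space of $Q$-centered functions, injectively embedded in $L^2(Q)$. Suppose its kernel satisfies $K(x,x)\le1$, and write $K_x=K(x,\cdot)$. Let $\mathcal G$ be the ball of radius $B$ in $\mathcal H$. By transposing the panel, we may assume $2R<T\le N$.

Define $\Sigma$ by $\langle g,\Sigma g\rangle_{\mathcal H}=\|g\|^2$. Let $\mu_1\ge\mu_2\ge\cdots$ be its eigenvalues and $\varphi_j$ its eigenfunctions, orthonormal in $L^2(Q)$. For $\eta>0$, put
$$
\|g\|_\eta^2=\|g\|^2+\eta\|g\|_{\mathcal H}^2,\qquad |v|_\eta^2=\langle v,(\Sigma+\eta)^{-1}v\rangle_{\mathcal H},
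$$
$$
\mathcal N(\eta)=\sum_j\frac{\mu_j}{\mu_j+\eta},\qquad \mathcal N_\infty(\eta)=\sup_x|K_x|_\eta^2 .
$$
We consider functionals $L(g)=\langle\ell,g\rangle_{\mathcal H}$, such as a value $g(x_0)$ or a contrast $g(x_1)-g(x_0)$. The benchmark is
$$
\omega(\ell)^2=\langle\ell,(n\Sigma+I)^{-1}\ell\rangle_{\mathcal H}.
$$
The function $u=(n\Sigma+I)^{-1}\ell/\omega(\ell)$ satisfies $n\|u\|^2+\|u\|_{\mathcal H}^2=1$ and $L(u)=\omega(\ell)$. The two-point argument with $g=\pm cu$ therefore shows that no estimator or uniformly valid interval can improve on the order $\omega(\ell)$, even when $\Gamma=0$.

**Step (a).** For an $N\times T$ matrix $A$ and periods $s,t$, let
$$
b_{st}=\sum_iA_{is}K_{X_{it}}-\mathbf 1\{s=t\}\,\ell/T .
$$
Choose $A$ to minimize the convex criterion
$$
T\|A\|_{\rm op}^2+\Big\|\sum_tb_{tt}\Big\|_{\mathcal H}^2+\eta\sum_{s,t}|b_{st}|_\eta^2,\tag{4.1}
$$
and let $q(\ell)$ be the minimum. For any pilot $\tilde g\in\mathcal H$, define
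$$
\widehat L_\ell(\tilde g)=L(\tilde g)+\frac{T}{T-2R}\operatorname{tr}_R\big(A'\{Y-\tilde g(X)\}\big).
$$

**Step (b).** Let $J=\#\{j:\mu_j\ge\eta\}$ and $\ell_j=\mu_j\varphi_j$. Starting from $g^{(0)}=0$, iterate
$$
g^{(r+1)}=\sum_{j\le J}\widehat L_{\ell_j}(g^{(r)})\,\varphi_j
$$
for $\lceil\log_2(1+1/\eta)\rceil$ steps. Call the result $\widehat g_K$, and set $\widehat L=\widehat L_\ell(\widehat g_K)$.

Put $\kappa=250R^2T^2/(T-2R)^2$. The event $\Omega=\{4\kappa\sum_{j\le J}q(\ell_j)\le\eta\}$ depends only on $X$ and can be checked from the data.

**Theorem 4.3.** *Let Assumption 1 hold.*

*(a) For every design in $\Omega$,*
$$
\mathbb E(\|\widehat g_K-g\|^2\mid X)\le\eta(5B^2+\sigma^2),\qquad \mathbb E(\{\widehat L-L(g)\}^2\mid X)\le\kappa q(\ell)(5B^2+2\sigma^2).
$$

*(b) If Assumption 2 also holds, then*
$$
\mathbb E\,q(\ell)\le C\Lambda\,\omega(\ell)^2,\qquad \mathbb P(\Omega^c)\le\frac{C\kappa\Lambda\,\mathcal N(\eta)}{n\eta},
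$$
*where $\Lambda=1+T\eta\,\mathcal N(\eta)+\mathcal N_\infty(1/n)\log(2N)/N$.*

On $\Omega$, report the interval
$$
\widehat L\pm\big\{\kappa q(\ell)(5B^2+2\sigma^2)/\alpha\big\}^{1/2},\tag{4.2}
$$
and report the whole line otherwise. By part (a) and Markov's inequality, the coverage is at least $1-\alpha$ in finite samples, for every design and every $\Gamma$. The interval requires the bounds $B$ and $\sigma$.

To assess its length, fix $R$ and let $\eta_n$ solve $\mathcal N(\eta_n)=n\eta_n$. This is the usual squared-error rate of KRR. Suppose that
$$
\mathcal N(\eta_n)^2=o(N),\qquad \mathcal N_\infty(1/n)\log N=o(N).\tag{4.3}
$$
For $\eta=h\eta_n$ with $h\ge1$, we have $T\eta\,\mathcal N(\eta)\le h\,\mathcal N(\eta_n)^2/N$. A fixed $h$ thus gives squared error of order $\eta_n$, outside an event of probability at most $C\kappa/h+o(1)$. If $h\to\infty$ slowly, then $\mathbb P(\Omega)\to1$ and (4.2) has the optimal length $O_P(\omega(\ell))$.

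For Sobolev spaces of order $\nu$ on a $d$-dimensional cube with uniform $Q$, the interpolation inequality gives $\mathcal N(\eta)\le\mathcal N_\infty(\eta)\lesssim\eta^{-d/(2\nu)}$. Condition (4.3) then holds for all $T\le N$ if $\nu>3d/2$, and for bounded $T$ if $\nu>d/2$. It also holds for the centered Gaussian kernel, whose space embeds in every Sobolev space. Bounded eigenfunctions are not needed.

## Appendix

Besides the inequalities of Weyl and Ky Fan (Horn and Johnson, 2013), we use the following published results. Constants in this list are absolute.

**(F1)** Under Assumption 1(b), let $\mathcal A$ be a bounded set of matrices and let $\Xi$ have independent standard normal entries. Given $X$, with probability at least $1-2e^{-x}$,
$$
\sup_{A\in\mathcal A}|\langle A,E\rangle|\le C\sigma\Big(\mathbb E\sup_{A\in\mathcal A}|\langle A,\Xi\rangle|+\sqrt x\sup_{A\in\mathcal A}\|A\|_F\Big).
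$$
This is Talagrand's comparison inequality (Vershynin, 2018, Sections 8.5–8.6). A $p\times p$ standard normal matrix has expected operator norm at most $2\sqrt p$.

**(F2)** A convex 1-Lipschitz function of independent variables in $[-2B,2B]$ differs from its median by at least $u$ with probability at most $4e^{-u^2/(64B^2)}$ (Talagrand, 1996).

**(F3)** Let $S$ be a sum of independent positive semidefinite $p\times p$ matrices of norm at most $b$. If $\mathbb ES\succeq\mu I$, then $\mathbb P(\lambda_{\min}(S)\le\mu/2)\le pe^{-\mu/(8b)}$ (Tropp, 2012). If $p=1$ and $\mathbb ES\le\mu$, then $\mathbb P(S\ge2\mu)\le e^{-\mu/(3b)}$.

**(F4)** Let $T\le N$, and let $A$ be $N\times T$ with independent centered entries, bounded by $b$ and with variances at most $v$. Then $\mathbb E\|A\|_{\rm op}^2\le C\{Nv+b^2\log(2N)\}$ (Bandeira and van Handel, 2016, Section 3).

**(F5)** If $O$ is Haar distributed on $SO(T)$, $T\ge3$, and $f$ is $b$-Lipschitz in the Frobenius norm, then $\mathbb Ee^{f(O)-\mathbb Ef(O)}\le e^{Cb^2/T}$ (Meckes, 2019, Chapter 5).

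### A.1. Proofs in Section 2

**Proof of Lemma 2.1.** We have
$$
uv'+vu'=\tfrac12\{(u+v)(u+v)'-(u-v)(u-v)'\}.
$$
Hence the symmetric part $\Gamma^s$ of $\Gamma$ is a difference of two positive semidefinite matrices, each of rank at most $R$. Let $S=(Z+Z')/2$. Weyl's inequalities give
$$
\lambda_{j+R}(S)\le\lambda_j(S+\Gamma^s)\le\lambda_{j-R}(S),\qquad R<j\le p-R.
$$
Thus $\operatorname{tr}_R(Z+\Gamma)$ lies between the sum of the $p-2R$ smallest and the sum of the $p-2R$ largest eigenvalues of $S$. By Ky Fan's principle, these sums are the minimum and maximum of $\operatorname{tr}(PS)=\operatorname{tr}(PZ)$. ∎

**Proof of Proposition 2.2.** If $k_l\le j-2R<2k_l$, then $s_j\le a_l$. Hence $d_R(D)\le\Delta$.

Let $\mathcal A$ consist of the matrices $U(\sum_la_lP_l)V'$, where $P_l$ is an orthogonal projection of rank $k_l$ supported on the first $2R+k_l$ coordinates. Write $\|Z\|_{\mathcal A}=\sup_{A\in\mathcal A}|\langle A,Z\rangle|$. Each $\Gamma_{[l]}$ has rank at most $R$, and $D_{[l]}\succeq a_lI$. Lemma 2.1 therefore gives, for every $Z$ and every admissible $\Gamma$,
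$$
\Psi_D(Z+\Gamma)\le\|Z\|_{\mathcal A},\qquad \Psi_D(D+Z+\Gamma)\ge\Delta^2-\|Z\|_{\mathcal A}.
$$
Take $Z=G-G_j+E$. It follows that $G_j$ can lose only if $\|Z\|_{\mathcal A}\ge\Delta^2/2$. This event does not involve $\Gamma$.

We next bound the size of $\mathcal A$. Put $\beta_l=\sqrt{k_l}\,a_l$. Since $\operatorname{tr}(P_lP_{l'})\le\min(k_l,k_{l'})$, every $A\in\mathcal A$ satisfies
$$
\|A\|_F^2\le\sum_{l,l'}2^{-|l-l'|/2}\beta_l\beta_{l'}\le6\Delta^2.\tag{A.1}
$$
Let $\Xi_p$ be a standard normal matrix of order $p=k+2R$, and let $P$ be a projection of rank $k$. Then $|\operatorname{tr}(P\Xi_p)|$ is at most $k\|\Xi_p\|_{\rm op}$. It is also at most $|\operatorname{tr}\Xi_p|+2R\|\Xi_p\|_{\rm op}$. Using the first bound when $k\le2R$ and the second otherwise,
$$
\mathbb E\max_P|\operatorname{tr}(P\Xi_p)|\le8R\sqrt k .
$$
The matrix $U'\Xi V$ is standard normal, and there are at most $\log_2(2m)$ levels. By the Cauchy–Schwarz inequality,
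$$
\mathbb E\|\Xi\|_{\mathcal A}\le8R\sum_l\beta_l\le8R\Delta\sqrt{\log_2(2m)}.\tag{A.2}
$$

If $C_0\ge100$, then (A.1) gives $\|G-G_j\|_{\mathcal A}\le\sqrt6\,\Delta^2/10<\Delta^2/4$. Apply (F1) with (A.1), (A.2) and $x=c_0\Delta^2/\sigma^2$. For $C_0$ large and $c_0$ small, it gives $\|E\|_{\mathcal A}\le\Delta^2/4$ with probability at least $1-2e^{-x}$. On that event $G_j$ wins. ∎

**Proof of Theorem 2.3.** Consider the event that no $G_1$ with $d_R(G_1-\bar G)^2>\rho^2$ refutes $\bar G$. By Proposition 2.2 and a union bound, its complement has at most the stated probability.

On this event, $\gamma(\widehat G)\le\gamma(\bar G)\le\rho^2$. In particular, both penalties are at most $\rho^2$. Suppose that $d_R(\widehat G-\bar G)^2>\rho^2$. Then the winner of the comparison between $\widehat G$ and $\bar G$ refutes the loser. The loser would have $\gamma>\rho^2$, a contradiction. ∎

### A.2. Proofs in Section 3

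The next lemma shows that a matrix with independent entries is far from low rank, even if its entries are sparse or its mean has low rank.

**Lemma A.1.** *There is $C_2=C_2(M)$ with the following property. Let $D$ have independent entries in $[-2B,2B]$, with total variance $W=\sum_{i,t}\operatorname{Var}D_{it}$. Suppose that*

- *$\mathbb E\|D\|_F^2\le M^2W$ and $W\ge C_2RB^2$;*
- *each row and each column has total variance at most $W/(C_2R)$.*

*Then $\mathbb P(d_R(D)^2<W/256)\le5e^{-cW/B^2}$.*

**Proof.** Let $h=1024M^2R$ and define
$$
F(Z)=\sup\{\langle A,Z\rangle:\|A\|_F\le1,\ \|A\|_{\rm op}\le h^{-1/2}\}.
$$
This is a norm, and it is 1-Lipschitz in the Frobenius norm. Separating the first $2R$ singular values of $D$ gives
$$
F(D)\le\sqrt{2R/h}\,\|D\|_F+d_R(D).\tag{A.3}
$$

Let $\tilde D=D-\mathbb ED$ have singular values $\tilde s_j$. In the expansion of $\mathbb E\operatorname{tr}\{(\tilde D'\tilde D)^2\}$, a term vanishes unless its two row indices or its two column indices agree. Hence
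$$
\mathbb E\sum_j\tilde s_j^4\le\sum_i\mathbb E\Big(\sum_t\tilde D_{it}^2\Big)^2+\sum_t\mathbb E\Big(\sum_i\tilde D_{it}^2\Big)^2\le32B^2W+\frac{2W^2}{C_2R}.
$$
Put $\tau^2=W/h$. Since $s\min(s,\tau)\ge s^2-s^4/\tau^2$, for $C_2$ large we obtain
$$
\mathbb E\sum_j\tilde s_j\min(\tilde s_j,\tau)\ge W-32hB^2-\frac{2hW}{C_2R}\ge\frac W2 .
$$
The sum on the left equals $\langle A,\tilde D\rangle$, where $A$ is $\tilde D$ with its singular values capped at $\tau$. The matrix $A/\max(\|\tilde D\|_F,\sqrt W)$ is admissible in the definition of $F$. By the Cauchy–Schwarz inequality, $W/2\le\{2W\,\mathbb EF(\tilde D)^2\}^{1/2}$. Thus $\mathbb EF(\tilde D)^2\ge W/8$.

By Jensen's inequality, $F(\tilde D)\le F(D)+\mathbb EF(D)$, so $\mathbb EF(D)^2\ge W/32$. By (F2), $F(D)$ is within $16B$ of its median in $L^2$. For $C_2$ large, the median is therefore at least $\sqrt W/6$. Applying (F2) again, $F(D)\ge\sqrt W/8$ with probability at least $1-4e^{-cW/B^2}$.

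By (F3), $\|D\|_F^2\le2M^2W$ with probability at least $1-e^{-cW/B^2}$. On both events, (A.3) gives $d_R(D)\ge\sqrt W/8-\sqrt W/16$. ∎

**Proof of Theorem 3.1.** Take $C_1=\max(3,M^2C_2)$. Choose $\bar g_i\in\mathcal F$ within $\varepsilon$ of $g_i$, and let $\bar G=[\bar g_i(X_{it})]$.

Fix a candidate $(g_i^*)\in\mathcal F^N$, with matrix $G^*$. Let $v_i=\|g_i^*-\bar g_i\|^2$, and let $v_*$ be the $k$th largest of these numbers. Put
$$
\tilde v_i=\min(v_i,v_*),\qquad \tau(G^*)=T\sum_i\tilde v_i .
$$
Multiply row $i$ of $G^*-\bar G$ by $(\tilde v_i/v_i)^{1/2}$, leaving rows with $v_i=0$ unchanged. This does not increase $d_R$.

By Assumption 2, the scaled matrix has total variance $W\ge\tau(G^*)/M$ and total second moment at most $M\tau(G^*)\le M^2W$. Each row has variance at most $MTv_*\le M^2W/k$. Each column has variance at most $M^2W/T$. So Lemma A.1 applies whenever $\tau(G^*)\ge CR$.

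A union bound shows that, with probability at least $1-5e^{-x}$, every candidate satisfies
$$
\tau(G^*)\le C\{d_R(G^*-\bar G)^2+N\log|\mathcal F|+R+x\}.
$$
Combine this with (2.2) for uniform $\pi$ and integrate over $x$. Since $\mathbb E\|G-\bar G\|_F^2\le Mn\varepsilon^2$,
$$
\mathbb E\,\tau(\widehat G)\le C\{n\varepsilon^2+N\log|\mathcal F|+R^2\log(2m)\}.
$$
Finally, let $I$ index the $k$ largest values of $\|\widehat g_i-\bar g_i\|$. Then $\sum_{i\notin I}\|\widehat g_i-g_i\|^2\le2\tau(\widehat G)/T+2N\varepsilon^2$. ∎

### A.3. Proofs in Section 4.2

In this subsection, constants may also depend on $R$ when $2R<m<C_1R$. We assume $T\le N$, transposing if necessary.

**Lemma A.2.** *Let Assumption 2 hold and $m>2R$. If $\delta\in\mathcal G-\mathcal G$ and $n\|\delta\|^2\ge CR$, then*
$$
\mathbb P\big(d_R(\delta(X))^2<c_1n\|\delta\|^2\big)\le Ce^{-c_1n\|\delta\|^2}.
$$

**Proof.** Let $D=\delta(X)$ and $v=\|\delta\|^2$. The total variance satisfies $W\ge nv/M$, and $\mathbb E\|D\|_F^2\le M^2W$. Each row and each column has variance at most $M^2W/T$. If $T\ge C_1R$, Lemma A.1 applies.

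Otherwise, $D'D$ is a sum of $N$ independent positive semidefinite matrices of norm at most $4TB^2$, and $\mathbb ED'D\succeq(Nv/M)I$. By (F3), $\lambda_{\min}(D'D)\ge Nv/(2M)$ except with probability $T\exp\{-Nv/(32MTB^2)\}$. Since $T>2R$, we have $d_R(D)^2\ge\lambda_{\min}(D'D)$. The claim follows from $N=n/T$ and $T<C_1R$. ∎

**Proof of Theorem 4.1(a).** Ordinary regression is a submodel, which gives the lower bound. The upper bound has three parts.

*Part one: counting the net.* In ordinary regression with noise level $\sigma_1$, some estimator has maximal risk at most $\varepsilon^2/16$. Rounding it to the nearest point of a finite $\varepsilon$-separated set identifies the true element with probability at least $1/2$. The Kullback–Leibler divergence between the laws for $g^*$ and $\bar g$ is $n\|g^*-\bar g\|^2/(2\sigma_1^2)$. Fano's inequality therefore gives, for all $\bar g\in\mathcal G$ and $r>0$,
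$$
\#\{g^*\in\mathcal F:\|g^*-\bar g\|\le r\}\le4e^{nr^2/\sigma_1^2}.\tag{A.4}
$$
Taking $r=2B$ shows that $\mathcal F$ is finite. By maximality, it is an $\varepsilon$-net.

Let $c_2=\min(c_1,c_0c_1/\sigma^2)$, and choose $\sigma_1^2=\max(\sigma^2,8/c_2)$. Fix $\bar g\in\mathcal F$ within $\varepsilon$ of $g$. For $nr^2\ge1$, summing (A.4) over dyadic shells gives
$$
\Theta(r):=\sum_{g^*\in\mathcal F}e^{-c_2n\max(r^2,\|g^*-\bar g\|^2)}\le4\sum_{j\ge0}e^{-c_24^jnr^2/2}\le Ce^{-c_2nr^2/2}.
$$

*Part two: the design.* Let $r^2\ge r_0^2:=C_3\{\varepsilon^2+R^2\log(2m)/n\}$ with $C_3$ large, and put $\rho^2=c_1nr^2$. By Lemma A.2, except with probability $C\Theta(r)$,
$$
d_R\big((g^*-\bar g)(X)\big)^2\ge c_1n\|g^*-\bar g\|^2\quad\text{for all }g^*\in\mathcal F\text{ with }\|g^*-\bar g\|>r.\tag{A.5}
$$
Let $\bar G=\bar g(X)$, so that $\mathbb E\|G-\bar G\|_F^2\le Mn\varepsilon^2$. By (F3), $\|G-\bar G\|_F^2\le\rho^2/(2C_0)$ except with probability $e^{-cnr^2}$. On that event, $\rho$ satisfies the conditions of Theorem 2.3.

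*Part three: the comparisons.* On (A.5), every candidate in the sum of Theorem 2.3 has
$$
d_R\big((g^*-\bar g)(X)\big)^2\ge c_1n\max(r^2,\|g^*-\bar g\|^2).
$$
That sum is therefore at most $\Theta(r)$. Outside the exceptional events, $d_R((\widehat g-\bar g)(X))^2\le c_1nr^2$, and (A.5) then forces $\|\widehat g-\bar g\|\le r$. We have shown that
$$
\mathbb P(\|\widehat g-\bar g\|>r)\le Ce^{-cnr^2},\qquad r\ge r_0 .
$$
Integration gives $\mathbb E\|\widehat g-g\|^2\le Cr_0^2$, which is the claimed bound. ∎

**Proof of Theorem 4.1(b).** Fix $g_0\in\mathcal G$ and $a\ge1$. In ordinary regression with noise level $a\sigma$, replace each response $Y$ by $g_0(X)+\{Y-g_0(X)\}/a$. The new data have noise level $\sigma$ and regression function $g_0+(g-g_0)/a\in\mathcal G$. Hence $\mathcal R_0(n,a\sigma)\le a^2\mathcal R_0(n,\sigma)$, and the upper bound follows from part (a).

It remains to prove $\mathcal R_{N,T}\ge cR^2/n$. Let the $X_{it}$ be independent with law $Q$. Choose $g_0,g_1\in\mathcal G$ such that $\delta=g_1-g_0$ has norm at least half the diameter. By (F4), the event $\Omega_0=\{\|\delta(X)\|_{\rm op}\le C\sqrt N\}$ has probability at least $1/2$.

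Let $\Pi=O\Pi_0O'$, where $\Pi_0$ is a fixed projection of rank $R$ and $O$ is Haar distributed on $SO(T)$, independently of $X$. Then $\mathbb E\Pi=(R/T)I$. Put
$$
\theta=c_3R/\sqrt n,\qquad H=(T/R)\,\theta\,\delta(X)\Pi,
$$
where $c_3\le1$ is small. Consider two models, both with $\Gamma=E=0$ outside $\Omega_0$. On $\Omega_0$ they are as follows.

- In the first, $g=g_0$, $\Gamma=H$ and $E=0$.
- In the second, $g=g_0+\theta\delta$, $\Gamma=0$ and $E=H-\theta\delta(X)$.

In the second model, given $X\in\Omega_0$, the variable $\langle A,E\rangle$ has mean zero. As a function of $O$, it is Lipschitz with constant at most $C(T/R)\theta\sqrt N\|A\|_F$. By (F5), Assumption 1(b) holds when $c_3$ is small.

The two models produce the same data on $\Omega_0$. Hence $\mathcal R_{N,T}\ge\theta^2\|\delta\|^2/8$. ∎

**Proof of Theorem 4.1(c).** For any $g_0,g_1\in\mathcal G$, the matrix $g_1(X)-g_0(X)$ has rank at most $m\le2R$. It therefore equals $\Gamma_0-\Gamma_1$ for two matrices of rank at most $R$. The pairs $(g_0,\Gamma_0)$ and $(g_1,\Gamma_1)$ produce the same data, so the risk is at least $\|g_1-g_0\|^2/4$. ∎

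**Proof of Corollary 4.2.** Fix $\bar g\in\mathcal F$. By Lemma A.2 and a union bound weighted by $\pi$, with probability at least $1-Ce^{-x}$ every $g^*\in\mathcal F$ satisfies
$$
n\|g^*-\bar g\|^2\le C\big\{d_R\big((g^*-\bar g)(X)\big)^2+\log(1/\pi(g^*))+R+x\big\}.
$$
At $g^*=\widehat g$, inequality (2.2) bounds the first two terms. Integrate over $x$, use $\mathbb E\|(g-\bar g)(X)\|_F^2\le Mn\|g-\bar g\|^2$, and minimize over $\bar g$. ∎

### A.4. Proofs in Section 4.3

**Proof of Theorem 4.3(a).** Fix $\ell$ and its weights $A$. For a pilot $\tilde g$, put
$$
\delta=g-\tilde g,\qquad y=\|\delta\|_\eta^2/\eta,\qquad Z=[\langle b_{st},\delta\rangle_{\mathcal H}]_{s,t}.
$$
Then
$$
A'\{Y-\tilde g(X)\}=\frac{L(\delta)}TI+Z+A'E+A'\Gamma .
$$
Let $S$ be the symmetric part of $A'E$. Apply Lemma 2.1, writing each projection as the identity minus a projection of rank $2R$. This gives
$$
\frac{T-2R}{T}\,|\widehat L_\ell(\tilde g)-L(g)|\le|\operatorname{tr}Z|+\sqrt{2R}\,\|Z\|_F+|\langle A,E\rangle|+2R\|S\|_{\rm op}.
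$$
We have $\|\delta\|_{\mathcal H}^2\le y$ and $|\langle b,\delta\rangle_{\mathcal H}|\le|b|_\eta\|\delta\|_\eta$. By (4.1), the first two terms total at most $(1+\sqrt{2R})\{q(\ell)y\}^{1/2}$.

For the noise terms, $\mathbb E(\langle A,E\rangle^2\mid X)\le\sigma^2\|A\|_F^2\le\sigma^2q(\ell)$. Take a $1/4$-net of the unit sphere of $\mathbb R^T$ with at most $9^T$ points. Then $\|S\|_{\rm op}$ is at most twice the maximum of $|\langle Avv',E\rangle|$ over the net. Assumption 1(b) and $T\ge3$ give
$$
\mathbb E(\|S\|_{\rm op}^2\mid X)\le8\sigma^2\|A\|_{\rm op}^2(T\log9+\log2+1)\le25\sigma^2q(\ell).
$$
Consequently, there is a random variable $\zeta_\ell$, not depending on the pilot, such that
$$
\{\widehat L_\ell(\tilde g)-L(g)\}^2\le\kappa q(\ell)(y+\zeta_\ell^2),\qquad \mathbb E(\zeta_\ell^2\mid X)\le\sigma^2.\tag{A.6}
$$
This bound holds for all pilots simultaneously.

Now let $y_r=\|g-g^{(r)}\|_\eta^2/\eta$, and let $\theta_j=\langle\ell_j,g\rangle_{\mathcal H}$ be the coefficient of $\varphi_j$ in $g$. The weight of coordinate $j$ in $\|\cdot\|_\eta^2$ is $1+\eta/\mu_j$. It is at most $2$ for $j\le J$, and at most $2\eta/\mu_j$ otherwise. Hence
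$$
\eta\,y_{r+1}\le2\sum_{j\le J}\{\widehat L_{\ell_j}(g^{(r)})-\theta_j\}^2+2\eta B^2 .
$$
Let $\bar\zeta^2$ be the average of the $\zeta_{\ell_j}^2$ with weights proportional to $q(\ell_j)$, taken as zero if $J=0$. On $\Omega$, (A.6) yields
$$
y_{r+1}\le y_r/2+\bar\zeta^2/2+2B^2 .
$$
Since $y_0\le B^2(1+1/\eta)$, the last iterate satisfies $y\le5B^2+\bar\zeta^2$. This proves the first bound. The second follows from (A.6) with $\tilde g=\widehat g_K$. ∎

**Proof of Theorem 4.3(b).** It suffices to bound the expectation of (4.1) at one choice of $A$, which may depend on the unknown laws of the regressors. Write $\omega=\omega(\ell)$. Let $\Sigma_t$ be the sum over $i$ of the covariance operators of $K_{X_{it}}$. Set
$$
\psi_t=(T\Sigma_t+I)^{-1}\ell,\qquad A_{it}=\psi_t(X_{it})-\mathbb E\psi_t(X_{it}).
$$
Assumption 2 gives $T\Sigma_t+I\succeq(n\Sigma+I)/M$. Therefore
$$
n\|\psi_t\|^2+\|\psi_t\|_{\mathcal H}^2\le M\langle\ell,(T\Sigma_t+I)^{-1}\ell\rangle_{\mathcal H}\le M^2\omega^2 .
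$$
The entries of $A$ are thus independent and centered, with
$$
\mathbb EA_{it}^2\le M^3\omega^2/n,\qquad A_{it}^2\le4M^2\mathcal N_\infty(1/n)\,\omega^2/n .
$$
By (F4), $T\,\mathbb E\|A\|_{\rm op}^2\le C\omega^2\{1+\mathcal N_\infty(1/n)\log(2N)/N\}$.

For the diagonal terms, $\mathbb Eb_{tt}=\Sigma_t\psi_t-\ell/T=-\psi_t/T$. Since $\|K_x\|_{\mathcal H}\le1$, their variances sum to at most $\sum_{i,t}\mathbb EA_{it}^2\le M^3\omega^2$. The $b_{tt}$ are independent, and $\eta|b|_\eta^2\le\|b\|_{\mathcal H}^2$. Hence
$$
\mathbb E\Big\|\sum_tb_{tt}\Big\|_{\mathcal H}^2+\eta\sum_t\mathbb E|b_{tt}|_\eta^2\le C\omega^2 .
$$

For $s\ne t$, the summands of $b_{st}$ are independent and centered, and $A_{is}$ is independent of $X_{it}$. Assumption 2 gives $\mathbb E|K_{X_{it}}|_\eta^2\le M\mathcal N(\eta)$. It follows that
$$
\eta\sum_{s\ne t}\mathbb E|b_{st}|_\eta^2\le M^4\omega^2\,T\eta\,\mathcal N(\eta).
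$$
Adding the three bounds gives $\mathbb Eq(\ell)\le C\Lambda\omega^2$.

Finally, $\omega(\ell_j)^2=\mu_j/(n\mu_j+1)\le1/n$ and $J\le2\mathcal N(\eta)$. The bound on $\mathbb P(\Omega^c)$ follows from Markov's inequality. ∎
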